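\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\ca}{ca}
\DeclareMathOperator{\cco}{\overline{co}}

\begin{document}

\title{Bounded arbitrage by least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the minimum distance duality behind Nascimento's theory of bounded arbitrage. The duality equates the total variation distance between the closed convex hulls of two compact sets of probabilities with the supremum of the sure gains from normalized continuous bets. Our proof cancels the sure gain with two point masses and then minimizes a finite sum of squares. It invokes no minimax or separation theorem. It also needs neither the lower semicontinuity of the total variation norm nor its representation by continuous functions, which becomes a special case of the conclusion.
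\end{abstract}

\section{Introduction}

Nascimento (2024) showed that small gains from arbitrage correspond to small departures from linear opinion pooling and from random utility maximization. His main result, Theorem 1 of that paper, is a duality for two compact sets $\cP$ and $\cQ$ of probabilities on a compact metric space. Let $v$ be the supremum of the margins by which a continuous function of norm at most one can separate $\cP$ from $\cQ$. The theorem says that the total variation distance between their closed convex hulls equals $v$ and is attained.

Identities of this kind have a long history. Kraft (1955), crediting Le Cam, used the Hahn--Banach theorem to treat dominated families and measurable tests. Versions for normed spaces are in Luenberger (1997) and Dax (2006). Recently, Larsson et al.\ (2026, Theorem 1.8) proved the duality for convex, weakly compact sets of probabilities on any metric space.

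The proofs we know for continuous tests have two substantial inputs. One is a general theorem of convex analysis: Kneser's (1952) minimax theorem in Nascimento's proof, Fan's (1953) in that of Larsson et al., or weak* separation of a compact convex set from a ball. The other is the representation of the total variation norm as a supremum over continuous functions. Larsson et al., for instance, derive it from the Hahn decomposition, regularity of Borel measures and Urysohn's lemma.

In this paper we do without both. Rather than minimize a distance, we solve the linear equation
\begin{align}\label{eq:linear}
P-Q=\frac v2\,(R-S),
\end{align}
where $P$ and $Q$ range over the two hulls, and $R$ and $S$ over all probabilities. Any solution has $\norm{P-Q}_1\le v$, which is the hard half of the theorem. The unknowns $R$ and $S$ serve to cancel arbitrage: placing them at the best and the worst state of a bet removes its sure gain. Once no bet has a sure gain, ordinary least squares solves (\ref{eq:linear}).

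The individual devices are classical. The least squares step is the nearest point argument of von Neumann and Morgenstern (1944), and the quadratic penalty argument for coherence in de Finetti (1974).\footnote{For least squares proofs of theorems of the alternative, see Dax (1997) and Contesse et al.\ (2017). Sums of squares also drive the proof of the finite minimax theorem by Brown and von Neumann (1950). Nikaid\^o (1959) and Calder (2025) give elementary proofs of more general minimax theorems.} The passage from finitely many functions to all of them is the usual compactness step in minimax theory. Writing closeness in total variation as an equality of mixtures is familiar in robust statistics (e.g., Chen et al., 2018), and Nascimento already measures bets by their oscillation in his Pareto conditions. Our contribution is to combine these devices through (\ref{eq:linear}), so that the norm enters the proof only through two trivial inequalities.

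Section \ref{sec:setting} lists everything that we assume. Section \ref{sec:result} states the duality and compares our argument with the earlier ones. Section \ref{sec:applications} recovers the two representations that Nascimento uses in his applications, and Section \ref{sec:conclusion} comments on scope. The proofs are in Appendix \ref{sec:proofs}, where \ref{sec:proofprop} and \ref{sec:proofthm} form the entire proof of the duality.

\section{Setting}\label{sec:setting}

Fix a nonempty compact metric space $X$. We write $C(X)$ for the continuous real functions on $X$, $B$ for those with $\norm{f}_\infty\le1$, and $\omega(f)=\max f-\min f$ for the oscillation of $f$. The finite signed Borel measures form the space $\ca(X)$, the probabilities form the subset $\Delta(X)$, and $\delta_x$ is the point mass at $x$. We abbreviate
\[
\mu(f)=\int_X f\,d\mu .
\]
The space $\ca(X)$ carries the weak* topology, the coarsest one making $\mu\mapsto\mu(f)$ continuous for each $f\in C(X)$. Closedness and compactness refer to this topology, and $\cco\cP$ is the smallest closed convex set containing $\cP$.

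The total variation norm $\norm{\mu}_1$ is the supremum of $\sum_j|\mu(E_j)|$ over finite Borel partitions $(E_j)$ of $X$. All that we need from it is
\begin{align}\label{eq:trivial}
\mu(f)\le\norm{\mu}_1\quad\text{for }f\in B,
\qquad
\norm{R-S}_1\le2\quad\text{for }R,S\in\Delta(X).
\end{align}

We quote two textbook facts, both already part of Nascimento's setting (see Aliprantis and Border, 2006, Chapter 15). Together they say that $\Delta(X)$ is a compact Hausdorff space.

\begin{fact}\label{fact:compact}
The set $\Delta(X)$ is compact.
\end{fact}

\begin{fact}\label{fact:determine}
If $\mu\in\ca(X)$ and $\mu(f)=0$ for all $f\in C(X)$, then $\mu=0$.
\end{fact}

In particular, for every $\cP\subseteq\Delta(X)$ the set $\cco\cP$ is a compact subset of $\Delta(X)$.

\section{The general result}\label{sec:result}

Think of $f\in C(X)$ as a bet and of $\nu(f)$ as its net gain in scenario $\nu$. We begin with an exact coherence statement: if no bet wins in every scenario, then in some scenario every bet breaks even. The statement is well known, and we prove it from scratch by expanding a square.

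\begin{proposition}\label{prop:zero}
Let $\cK\subseteq\ca(X)$ be compact and convex. Suppose that for each $f\in C(X)$ there is $\nu\in\cK$ with $\nu(f)\le0$. Then $0\in\cK$.
\end{proposition}

The next result is Theorem 1 of Nascimento (2024), with the same hypotheses and conclusion.

\begin{theorem}\label{thm:duality}
For any nonempty weak* compact sets $\cP,\cQ\subseteq\Delta(X)$,
\begin{align}\label{eq:duality}
\min_{P\in\cco\cP,\;Q\in\cco\cQ}\norm{P-Q}_1
=\sup_{f\in B}\;\min_{P\in\cP,\;Q\in\cQ}\bigl(P(f)-Q(f)\bigr).
\end{align}
In particular, the minimum on the left exists.
\end{theorem}

The theorem comes from one application of Proposition \ref{prop:zero}. With $v$ denoting the right-hand side of (\ref{eq:duality}), we take $\cK$ to be the set of all residuals $P-Q-\frac v2(R-S)$ of equation (\ref{eq:linear}). This has three advantages over the earlier arguments.

First, the only convex analysis is the search for the point of a compact convex subset of $\mathbb R^n$ nearest to the origin. A proof that cites a minimax or separation theorem is also brief on the page, but it leaves the main work to that theorem. Here the work is the computation (\ref{eq:square}) below.

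Second, the norm is never minimized. A closest pair is read off from a solution of (\ref{eq:linear}), so no separate semicontinuity argument is needed to show that the minimum exists.

Third, we never approximate a measurable function by continuous ones in order to evaluate the norm. For singletons, (\ref{eq:duality}) reads
\begin{align}\label{eq:dualnorm}
\norm{P-Q}_1=\sup_{f\in B}\bigl(P(f)-Q(f)\bigr).
\end{align}
The minimax proofs start from this formula, and would still need it if an elementary proof of the minimax theorem were written into them. Weak* separation needs the closedness of the total variation ball, which is normally deduced from the same representation. Our argument proves (\ref{eq:dualnorm}) along with the rest.

\begin{remark}
The supremum in (\ref{eq:duality}) need not be attained. Take $X=[0,1]$, $\cP=\{\delta_0\}$, and let $\cQ$ consist of Lebesgue measure. The distance is $2$, but a maximizer would have to equal $1$ at the origin and $-1$ almost everywhere. Accordingly, the proof produces an optimal pair of measures and does not look for an optimal bet.\qed
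\end{remark}

\section{Applications}\label{sec:applications}

Nascimento's results on opinion pooling and stochastic choice use two forms of approximate representation. He obtains one from his duality and the other from a separate appeal to a separating hyperplane theorem. Both rest here on Proposition \ref{prop:zero}. Throughout this section $\cP$ and $\cQ$ are as in Theorem \ref{thm:duality}.

\subsection{Additive errors}

\begin{proposition}\label{prop:additive}
Let $\epsilon\ge0$. Some $P\in\cco\cP$ and $Q\in\cco\cQ$ satisfy $\norm{P-Q}_1\le\epsilon$ if, and only if,
\begin{align}\label{eq:additive}
\min_{P\in\cP}P(f)\le\max_{Q\in\cQ}Q(f)+\frac{\epsilon\,\omega(f)}2
\quad\text{for all }f\in C(X).
\end{align}
\end{proposition}

The last term in (\ref{eq:additive}) is the correction that appears in Nascimento's approximate Pareto condition and in his weakening of the McFadden--Richter axiom. It is the largest value of $\frac\epsilon2\bigl(R(f)-S(f)\bigr)$ over probabilities $R$ and $S$. Thus bounded arbitrage is the absence of arbitrage once each bet is charged a fee proportional to its oscillation.

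\subsection{Residual behavior}

\begin{proposition}\label{prop:residual}
Let $\epsilon\in[0,1]$, and let $\cR\subseteq\Delta(X)$ be nonempty, closed and convex. The equation $P=(1-\epsilon)Q+\epsilon R$ has a solution in $\cco\cP\times\cco\cQ\times\cR$ if, and only if,
\begin{align}\label{eq:residual}
\min_{P\in\cP}P(f)\le(1-\epsilon)\max_{Q\in\cQ}Q(f)+\epsilon\max_{R\in\cR}R(f)
\quad\text{for all }f\in C(X).
\end{align}
\end{proposition}

Condition (\ref{eq:residual}) is unaffected by adding a constant to $f$ or by scaling $f$ with a positive number. It therefore suffices to check it for nonnegative $f$ of norm one, which gives Proposition 2 of Nascimento (2024).

\section{Concluding remarks}\label{sec:conclusion}

Theorem \ref{thm:duality} implies that two disjoint closed convex subsets of $\Delta(X)$ are strictly separated by a continuous function, so every proof must do some separating. What (\ref{eq:linear}) shows is that the simplest instance is enough: a point against a compact convex set in Euclidean space.

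The metric on $X$ matters only through Facts \ref{fact:compact} and \ref{fact:determine}, so the proof applies unchanged to Radon measures on a compact Hausdorff space. Compactness of $X$ is used, because $R$ and $S$ range over all of $\Delta(X)$. We do not claim to reprove the extension to noncompact spaces due to Larsson et al.\ (2026).

\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:zero}}\label{sec:proofprop}

Given $f_1,\dots,f_n\in C(X)$, let $\mu$ minimize the continuous function $\Phi(\mu)=\sum_i\mu(f_i)^2$ on $\cK$. Put $g=\sum_i\mu(f_i)f_i$, and choose $\nu\in\cK$ with $\nu(g)\le0$. For $0<t<1$, convexity of $\cK$ gives
\begin{align}\label{eq:square}
\Phi(\mu)\le\Phi\bigl((1-t)\mu+t\nu\bigr)
=(1-t)^2\Phi(\mu)+2t(1-t)\,\nu(g)+t^2\Phi(\nu).
\end{align}
Dropping the middle term and dividing by $t$, we get $(2-t)\Phi(\mu)\le t\,\Phi(\nu)$. Letting $t\downarrow0$ shows that $\Phi(\mu)=0$, that is, $\mu(f_1)=\dots=\mu(f_n)=0$.

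Hence any finitely many of the closed sets $\{\mu\in\cK:\mu(f)=0\}$, $f\in C(X)$, have a common point. Since $\cK$ is compact, all of them do. By Fact \ref{fact:determine} that point is $0$.\qed

\subsection{Proof of Theorem \ref{thm:duality}}\label{sec:proofthm}

Let $v\in[0,2]$ be the right-hand side of (\ref{eq:duality}).

\emph{Every pair is at distance at least $v$.} A closed half-space that contains a set contains its closed convex hull. So for $f\in C(X)$, $P\in\cco\cP$ and $Q\in\cco\cQ$,
\begin{align}\label{eq:hull}
P(f)\ge\min_{P'\in\cP}P'(f)
\qquad\text{and}\qquad
Q(f)\le\max_{Q'\in\cQ}Q'(f).
\end{align}
Subtracting, taking the supremum over $f\in B$ and using (\ref{eq:trivial}) gives $\norm{P-Q}_1\ge v$.

\emph{Some pair is at distance at most $v$.} The set
\[
\cK=\Bigl\{P-Q-\frac v2(R-S):\ P\in\cco\cP,\ Q\in\cco\cQ,\ R,S\in\Delta(X)\Bigr\}
\]
is compact and convex, as a continuous affine image of a product of such sets. We check that each $f\in C(X)$ has $\nu(f)\le0$ for some $\nu\in\cK$. The elements of $\cK$ have total mass zero. So a constant $f$ is trivial, and any other $f$ can be shifted and positively scaled to have maximum $f(x)=1$ and minimum $f(y)=-1$. By the definition of $v$ there are $P\in\cP$ and $Q\in\cQ$ with $P(f)-Q(f)\le v$. Then $\nu=P-Q-\frac v2(\delta_x-\delta_y)$ lies in $\cK$, and $\nu(f)\le v-v=0$.

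Proposition \ref{prop:zero} now gives $0\in\cK$. That is, $P-Q=\frac v2(R-S)$ for some $P\in\cco\cP$, $Q\in\cco\cQ$ and $R,S\in\Delta(X)$, and $\norm{P-Q}_1\le v$ by (\ref{eq:trivial}).\qed

\subsection{Proof of Proposition \ref{prop:additive}}

By Theorem \ref{thm:duality}, such a pair exists exactly when $v\le\epsilon$. Since $\omega(f)\le2$ on $B$, condition (\ref{eq:additive}) implies $v\le\epsilon$. Conversely, if $v\le\epsilon$, then (\ref{eq:additive}) holds for every $f$ with maximum $1$ and minimum $-1$. It extends to all nonconstant $f$ by shifting and scaling, and it is trivial for constant $f$.\qed

\subsection{Proof of Proposition \ref{prop:residual}}

If the equation has a solution, integrating $f$ and using (\ref{eq:hull}) gives (\ref{eq:residual}). Conversely, (\ref{eq:residual}) says that for each $f\in C(X)$ the compact convex set
\[
\cK=\{P-(1-\epsilon)Q-\epsilon R:\ P\in\cco\cP,\ Q\in\cco\cQ,\ R\in\cR\}
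\]
has an element $\nu$ with $\nu(f)\le0$. By Proposition \ref{prop:zero}, $0\in\cK$.\qed

\section*{References}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{\medskipamount}

Aliprantis, C.\ D., Border, K.\ C.\ (2006). \emph{Infinite Dimensional Analysis: a Hitchhiker's Guide}, 3rd ed., Springer.

Brown, G.\ W., von Neumann, J.\ (1950). ``Solutions of games by differential equations,'' in \emph{Contributions to the Theory of Games}, Annals of Mathematics Studies 24, Princeton University Press, 73--79.

Calder, J.\ (2025). An elementary proof of a minimax theorem. \emph{arXiv:2511.19416}.

Chen, M., Gao, C., Ren, Z.\ (2018). Robust covariance and scatter matrix estimation under Huber's contamination model. \emph{Annals of Statistics}, 46, 1932--1960.

Contesse, L., Hiriart-Urruty, J.-B., Penot, J.-P.\ (2017). Least squares solutions of linear inequality systems: a pedestrian approach. \emph{RAIRO Operations Research}, 51, 567--575.

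Dax, A.\ (1997). An elementary proof of Farkas' lemma. \emph{SIAM Review}, 39, 503--507.

Dax, A.\ (2006). The distance between two convex sets. \emph{Linear Algebra and its Applications}, 416, 184--213.

de Finetti, B.\ (1974). \emph{Theory of Probability}, vol.\ 1, John Wiley \& Sons.

Fan, K.\ (1953). Minimax theorems. \emph{Proceedings of the National Academy of Sciences USA}, 39, 42--47.

Kneser, H.\ (1952). Sur un th\'eor\`eme fondamental de la th\'eorie des jeux. \emph{C.\ R.\ Acad.\ Sci.\ Paris}, 234, 2418--2420.

Kraft, C.\ (1955). Some conditions for consistency and uniform consistency of statistical procedures. \emph{University of California Publications in Statistics}, 2, 125--141.

Larsson, M., Ramdas, A., Ruf, J.\ (2026). A complete characterization of testable hypotheses. \emph{arXiv:2601.05217}.

Luenberger, D.\ G.\ (1997). \emph{Optimization by Vector Space Methods}, John Wiley \& Sons.

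Nascimento, L.\ (2024). Bounded arbitrage and nearly rational behavior. \emph{Economic Theory}, \url{https://doi.org/10.1007/s00199-023-01515-y}; \emph{arXiv:2212.02680}.

Nikaid\^o, H.\ (1959). On a method of proof for the minimax theorem. \emph{Proceedings of the American Mathematical Society}, 10, 205--212.

von Neumann, J., Morgenstern, O.\ (1944). \emph{Theory of Games and Economic Behavior}, Princeton University Press.

\endgroup

\end{document}
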